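\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\aff}{\mathrm{aff}\,}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of an intersection of anisotropic balls for
$2\le q_j<\infty$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of A.A. Vasil'eva's order estimates for the Kolmogorov
$n$-widths of $\cap_{\alpha\in A}\nu_\alpha B^{\ov k}_{\ov p_\alpha}$ in
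$l^{\ov k}_{\ov q}$, where $\ov q\in[2,\infty)^d$. The lower estimate is derived
from the minimax theorem, without any assumption of general position.
\end{abstract}

\section{Introduction}

This note concerns the Kolmogorov widths of an arbitrary intersection of
anisotropic balls in the space $l^{\ov k}_{\ov q}$ with $2\le q_j<\infty$. Their
orders were found by Vasil'eva \cite{vas_main}. We give a short proof of her
theorem in its full generality. The only result on widths that we use is
Gluskin's classical upper estimate for the Euclidean ball.

For $1\le p\le\infty$, let $l_p^N$ be $\R^N$ with the usual $p$-norm
$\|\cdot\|_p$, and let $B_p^N$ be its unit ball. Fix
$\ov k=(k_1,\dots,k_d)\in\N^d$, put $K=k_1\dots k_d$, and regard the elements of
$\R^K$ as arrays $x=(x_{j_1,\dots,j_d})$, $1\le j_i\le k_i$. For
$\ov p=(p_1,\dots,p_d)\in[1,\infty]^d$, the norm $\|x\|_{\ov p}$ is computed by
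taking the $p_1$-norm in the index $j_1$, then the $p_2$-norm in $j_2$, and so
on. The resulting space is $l^{\ov k}_{\ov p}$, and $B^{\ov k}_{\ov p}$ is its
unit ball. We write $1/\ov p=(1/p_1,\dots,1/p_d)$.

\begin{Def}
For a subset $M$ of a normed space $X$ and $n\in\Z_+$, the Kolmogorov $n$-width is
$$
d_n(M,X)=\inf_{L}\,\sup_{x\in M}\,\inf_{y\in L}\|x-y\|,
$$
where $L$ runs over the linear subspaces of $X$ with $\dim L\le n$.
\end{Def}

The set to be studied is
\begin{equation}\label{m_def}
M=\bigcap_{\alpha\in A}\nu_\alpha B^{\ov k}_{\ov p_\alpha},
\end{equation}
where $A\ne\varnothing$ is any index set, $\nu_\alpha>0$ and
$\ov p_\alpha\in[1,\infty]^d$.

For one ball, $d=1$ and $2<q<\infty$, the solution of the problem was completed by
Gluskin \cite{glus1, glus2}, whose upper estimates develop a method of Kashin
\cite{kashin}. One anisotropic ball with $\ov q\in[2,\infty)^d$ is treated in
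\cite{vas_anisotr}. Intersections were studied by Galeev \cite{galeev} and
Vasil'eva \cite{vas_d1} for $d=1$, in \cite{vas_d2} for $d=2$, and in
\cite{vas_plq} for any $d$ and $q_1=\dots=q_d\le2$. An application of the case
$d=2$ to Besov classes can be found in \cite{vas_besov}.

To state the theorem we recall the notation of \cite{vas_main}. Given
$\ov p\in[1,\infty]^d$ and $\ov q\in[2,\infty)^d$, put $p_i^*=\max\{p_i,2\}$,
\begin{equation}\label{om_def}
\delta_i=\frac12-\frac1{q_i},\qquad
\omega_i=\begin{cases}0, & p_i>q_i,\\ (1/p_i-1/q_i)/\delta_i, & 2<p_i\le q_i,\\
1, & p_i\le 2.\end{cases}
\end{equation}
Choose a permutation $\sigma$ with
$\omega_{\sigma(1)}\le\dots\le\omega_{\sigma(d)}$, let $\mu$ be the number of
zeros among the $\omega_i$, and set
\begin{equation}\label{phi_def}
\Phi(\ov p,\ov q,\ov k,n)=\prod_{i=1}^{\mu}
k_{\sigma(i)}^{1/q_{\sigma(i)}-1/p_{\sigma(i)}}\cdot
\min\{1,\,R_{\mu+1},\dots,R_d\},
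\end{equation}
$$
R_l=\prod_{i=\mu+1}^{l-1}k_{\sigma(i)}^{1/q_{\sigma(i)}-1/p^*_{\sigma(i)}}
\Bigl(n^{-1/2}\prod_{i=1}^{l-1}k_{\sigma(i)}^{1/2}
\prod_{i=l}^{d}k_{\sigma(i)}^{1/q_{\sigma(i)}}\Bigr)^{\omega_{\sigma(l)}}.
$$
For $n=0$ we read $R_l=+\infty$.

\begin{Def}\label{z_def}
For $1\le m\le d+1$, the family ${\cal Z}_m$ consists of the sets $Z\subset\R^d$
of the following three types, in which $I\subset\{1,\dots,d\}$:
\begin{enumerate}
\item $Z=\{\xi:\ \xi_i=1/q_i,\ i\in I\}$, where $\#I=m-1$;
\item $Z=\{\xi:\ \xi_i=1/2,\ i\in I\}$, where $\#I=m-1$;
\item $Z=\bigcup_{0<t<1}\{\xi:\ \xi_i=1/q_i+t\delta_i,\ i\in I\}$, where $\#I=m$
and $q_i>2$ for at least two indices $i\in I$.
\end{enumerate}
\end{Def}

In \cite{vas_main} the sets of type 3 are written with $t$ eliminated: the ratios
$(\xi_i-1/q_i)/\delta_i$ with $i\in I$, $q_i>2$ have a common value in $(0,1)$,
and $\xi_i=1/2$ for the other $i\in I$. For each type, the affine hull $\aff Z$
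has dimension $d-m+1$. Two affine planes are called complementary if $\R^d$ is
the direct sum of their direction spaces.

\begin{Def}\label{n_def}
Let $\ov\alpha=(\alpha_1,\dots,\alpha_m)\in A^m$ and $Z\in{\cal Z}_m$. The pair
$(\ov\alpha,Z)$ is admissible if the planes
$\aff\{1/\ov p_{\alpha_j}\}_{j=1}^m$ and $\aff Z$ are complementary, and
$$
\frac1{\ov\theta}:=\sum_{j=1}^m\frac{\lambda_j}{\ov p_{\alpha_j}}\in Z
\quad\text{for some }\lambda_j>0,\ \ \sum_{j=1}^m\lambda_j=1.
$$
\end{Def}

By complementarity, the numbers $\lambda_j=\lambda_j(\ov\alpha,Z)$ and the vector
$\ov\theta=\ov\theta(\ov\alpha,Z)$ are unique. The tuples $\ov\alpha$ occurring in
admissible pairs form the set called ${\cal N}_m$ in \cite{vas_main}. Put
\begin{equation}\label{psi_def}
\Psi=\min_{1\le m\le d+1}\ \inf_{(\ov\alpha,Z)}\
\nu_{\alpha_1}^{\lambda_1(\ov\alpha,Z)}\dots\nu_{\alpha_m}^{\lambda_m(\ov\alpha,Z)}
\,\Phi(\ov\theta(\ov\alpha,Z),\ov q,\ov k,n),
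\end{equation}
the infimum being over the admissible pairs in $A^m\times{\cal Z}_m$. Every pair
$(\alpha,\R^d)$ with $m=1$ is admissible, so $\Psi<\infty$.

\begin{Trm}\label{main}
Suppose that $\ov q\in[2,\infty)^d$, $n\in\Z_+$, $n\le K/2$, and $M$ is given by
\eqref{m_def}. Then
$$
2^{-2-d/2}\,\Psi\le d_n(M,l^{\ov k}_{\ov q})\le C\,\Psi,
$$
where $C$ depends only on $\max_i q_i$.
\end{Trm}

This is Theorem 1 of \cite{vas_main}, with an explicit constant in the lower
estimate. The proof given there first assumes that $A$ is finite, that all
$q_i>2$, and that four conditions of general position hold. A polytope inscribed
in $M$ is constructed case by case, and the assumptions are then removed by
perturbations and passages to the limit.

Our proof starts from a representation of $\log\Phi$ as a minimum over one
parameter $t\in[0,1]$ (Lemma \ref{phi_lem}). For finite $A$, this turns
$\log\Psi$ into the value of a linear program. An extreme solution of the program
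gives an admissible pair, and the three types in Definition \ref{z_def} come from
$t=0$, $t=1$ and $0<t<1$. A solution of the dual program gives a subset of $M$
with large width.

Several ingredients are borrowed. The upper estimate follows
\cite{glus1, vas_anisotr, vas_main}. The test vectors in Lemma \ref{box_lem} are
the vertices of the polytopes used in \cite{glus1} for $d=1$ and in
\cite{vas_anisotr, vas_main} for all $d$. That lemma is a version of
\cite[Corollary 1]{vas_anisotr}; we reprove it by pairing with a dual random
vector, in the spirit of Malykhin and Ryutin \cite{mal_rjut}. A local convexity
property of $\log\Phi$, together with the Dubovitskii--Milyutin theorem, is
already used in one of the cases of \cite[\S 3.2]{vas_main}. The choice of $I$ in
Lemma \ref{vertex_lem} is the standard choice of a basis in linear programming.

In \S 2 we state the classical facts we need and prove two lemmas and the upper
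estimate. The lower estimate is proved in \S 3 for finite $A$ and in \S 4 for
arbitrary $A$.

\section{Auxiliary results and the upper estimate}

From now on, $\ov q$, $\ov k$ and $n$ are fixed as in Theorem \ref{main}, and
logarithms are natural. We write $a_+=\max\{a,0\}$ (coordinatewise for vectors)
and $\ov s^{\,\xi}=s_1^{\xi_1}\dots s_d^{\xi_d}$. A scalar used in place of a
vector stands for the vector with equal coordinates. Put
$$
\delta=(\delta_1,\dots,\delta_d),\qquad
\gamma=\max\{n,1\}^{-1/2}\,\ov k^{\,1/\ov q}.
$$

\begin{trma}\label{glus}
{\rm (Gluskin \cite{glus2}).} If $2\le q<\infty$ and $0\le n\le N/2$, then
$d_n(B_2^N,l_q^N)\le c(q)\min\{1,n^{-1/2}N^{1/q}\}$.
\end{trma}

\begin{trma}\label{minimax}
{\rm (von Neumann \cite{neumann}).} Let $X$ and $Y$ be nonempty compact convex
polytopes, and let $H:X\times Y\to\R$ be affine in each argument. Then
$\min_X\max_Y H=\max_Y\min_X H$.
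\end{trma}

H\"older's inequality, applied to the indices $j_1,\dots,j_d$ in turn, gives
\begin{gather}
\label{h1}\|x\|_{\ov r}\le\ov k^{\,(1/\ov r-1/\ov p)_+}\|x\|_{\ov p},\\
\label{h2}\|x\|_{\ov p}\le\prod_j\|x\|_{\ov p_j}^{\lambda_j}\quad\text{if }\
\frac1{\ov p}=\sum_j\frac{\lambda_j}{\ov p_j},\ \ \lambda_j\ge0,\ \
\sum_j\lambda_j=1.
\end{gather}
The norm dual to $\|\cdot\|_{\ov p}$ is $\|\cdot\|_{\ov p'}$, where
$1/\ov p+1/\ov p'=1$ (see \cite{bed_pan}). So, by the Hahn--Banach theorem, the
distance in $l^{\ov k}_{\ov q}$ from $x$ to a subspace $L$ is
\begin{equation}\label{dual}
\dist(x,L)=\max\{\langle x,z\rangle:\ z\in L^\perp,\ \|z\|_{\ov q'}\le1\}.
\end{equation}

For $\xi\in\R^d$ and $t\in[0,1]$ define
\begin{equation}\label{f_def}
\varphi(\xi,t)=t\log\gamma+\sum_{i=1}^d(1/q_i+t\delta_i-\xi_i)_+\log k_i .
\end{equation}

\begin{Lem}\label{phi_lem}
For all $\ov p\in[1,\infty]^d$ we have
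$\log\Phi(\ov p,\ov q,\ov k,n)=\min_{0\le t\le1}\varphi(1/\ov p,t)$.
\end{Lem}

\begin{proof}
Renumber the coordinates so that $\sigma$ is the identity. In each of the three
ranges in \eqref{om_def}, for $0\le t\le1$,
$$
(1/q_i+t\delta_i-1/p_i)_+=(1/q_i-1/p_i)_++\delta_i(t-\omega_i)_+.
$$
Since $p_i\ge q_i$ for $i\le\mu$ and $p_i\le q_i$ for $i>\mu$, it follows that
$$
\varphi(1/\ov p,t)=\sum_{i\le\mu}(1/q_i-1/p_i)\log k_i+g(t),\qquad
g(t)=t\log\gamma+\sum_{i=1}^d\delta_i(t-\omega_i)_+\log k_i.
$$
It remains to show that $\min e^{g}=\min\{1,R_{\mu+1},\dots,R_d\}$. Note that
$g(0)=0$. If $n=0$, then $\gamma\ge1$, so $g\ge0$ and both sides equal $1$.

Let $n\ge1$. The function $g$ is piecewise affine with corners among the
$\omega_i$, and its slope to the right of $\omega_d$ is $\frac12\log(K/n)\ge0$.
Hence its minimum is attained at one of the points
$0,\omega_{\mu+1},\dots,\omega_d$. Finally, $\delta_i\omega_i$ equals $0$ for
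$i\le\mu$ and $1/p_i^*-1/q_i$ for $i>\mu$. Thus, for $l>\mu$,
$$
e^{g(\omega_l)}=\prod_{i<l}k_i^{-\delta_i\omega_i}\cdot
\Bigl(\gamma\prod_{i<l}k_i^{\delta_i}\Bigr)^{\omega_l}=R_l.\qedhere
$$
\end{proof}

For real numbers $s_i\in[1,k_i]$, $1\le i\le d$, put
$$
W(\ov s)=\{x\in\R^K:\ \|x\|_{\ov p}\le\ov s^{\,1/\ov p}\ \text{ for all }\
\ov p\in[1,\infty]^d\},\qquad
h(\ov s)=\min\{\ov s^{\,1/\ov q},\ \gamma\,\ov s^{\,1/2}\}.
$$

\begin{Lem}\label{box_lem}
We have $d_n(W(\ov s),l^{\ov k}_{\ov q})\ge2^{-2-d/2}\,h(\ov s)$.
\end{Lem}

\begin{proof}
Let $u_i=\lfloor s_i\rfloor$ and $U=u_1\dots u_d$. Take independent random vectors
$w^1,\dots,w^d$, where $w^i$ is uniformly distributed over the elements of
$\{0,\pm1\}^{k_i}$ with exactly $u_i$ nonzero coordinates. Put
$x_{j_1,\dots,j_d}=w^1_{j_1}\dots w^d_{j_d}$. Then
$\|x\|_{\ov p}=\ov u^{\,1/\ov p}$ for every $\ov p$, so $x\in W(\ov s)$. Also
$\E w^i_jw^i_l$ equals $u_i/k_i$ for $j=l$ and $0$ otherwise. Hence the matrix of
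second moments of $x$ is $U/K$ times the identity.

Let $\dim L\le n$, let $P$ be the orthogonal projection onto $L$, and let
$\rho=\sup_{v\in W(\ov s)}\dist(v,L)$. Then $\E\|Px\|_2^2\le Un/K\le U/2$. The
vector $z=x-Px$ lies in $L^\perp$, so \eqref{dual} gives
$$
U/2\le\E(\|x\|_2^2-\|Px\|_2^2)=\E\langle x,z\rangle\le\rho\,\E\|z\|_{\ov q'}.
$$
Since $q_i'\le2$, the triangle inequality and \eqref{h1} yield
$$
\E\|z\|_{\ov q'}\le\ov u^{\,1-1/\ov q}+\ov k^{\,1/2-1/\ov q}\,(Un/K)^{1/2}
\le\frac{U}{\ov u^{\,1/\ov q}}+\frac{U}{\gamma\,\ov u^{\,1/2}}
\le\frac{2U}{h(\ov u)}.
$$
Thus $\rho\ge h(\ov u)/4$. As $u_i\ge s_i/2$, we have
$h(\ov u)\ge2^{-d/2}h(\ov s)$.
\end{proof}

{\bf The upper estimate.} Let $Q=\max_iq_i$. By \eqref{h1},
$\|x\|_{\ov q}\le\ov k^{\,1/\ov q}K^{-1/Q}\|x\|_Q$. Therefore Theorem \ref{glus}
provides a number $C=C(Q)\ge1$ and a subspace $L$, $\dim L\le n$, such that
$\dist(z,L)\le C\gamma\|z\|_2$ for all $z\in\R^K$.

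Let $z\in L^\perp$, $\|z\|_{\ov q'}\le1$. By \eqref{dual},
$\|z\|_2^2\le\dist(z,L)$, and so $\|z\|_2\le C\gamma$. For $t\in[0,1]$ define
$\ov r$ by $1/\ov r=1/\ov q+t\delta$. Then $1/\ov r'=(1-t)/\ov q'+t/2$, and
\eqref{h2} gives $\|z\|_{\ov r'}\le C\gamma^t$. Hence, by \eqref{dual} and
\eqref{h1}, for all $x$ and $\ov p$,
$$
\dist(x,L)\le C\gamma^t\|x\|_{\ov r}\le Ce^{\varphi(1/\ov p,\,t)}\|x\|_{\ov p}.
$$
Minimizing over $t$ and using Lemma \ref{phi_lem}, we get
$\dist(x,L)\le C\Phi(\ov p,\ov q,\ov k,n)\|x\|_{\ov p}$. Now take
$\ov p=\ov\theta(\ov\alpha,Z)$ for an admissible pair. If $x\in M$, then
$\|x\|_{\ov p}\le\prod_j\nu_{\alpha_j}^{\lambda_j(\ov\alpha,Z)}$ by \eqref{h2}.
This proves that $d_n(M,l^{\ov k}_{\ov q})\le C\Psi$.

\section{Proof of the lower estimate for a finite set $A$}

In this section $A$ is finite, so that $\Psi>0$. Let
$\Lambda=\{\lambda\in\R^A:\ \lambda_\alpha\ge0,\ \sum_\alpha\lambda_\alpha=1\}$.
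Define a linear map $\xi:\R^A\to\R^d$ and a function $F$ on $\Lambda\times[0,1]$ by
$$
\xi(\lambda)=\sum_{\alpha\in A}\frac{\lambda_\alpha}{\ov p_\alpha},\qquad
F(\lambda,t)=\sum_{\alpha\in A}\lambda_\alpha\log\nu_\alpha
+\varphi(\xi(\lambda),t).
$$

\begin{Lem}\label{vertex_lem}
The minimum of $F$ on $\Lambda\times[0,1]$ equals $\log\Psi$.
\end{Lem}

\begin{proof}
By Lemma \ref{phi_lem}, the logarithm of each term in \eqref{psi_def} is a value
of $F$. Hence $\min F\le\log\Psi$.

The minimum points of $F$ form a nonempty compact set. Let $(\lambda,t)$ be one of
them with the largest Euclidean norm; it is not the midpoint of two different
minimum points. Let $\{\alpha_1,\dots,\alpha_m\}$ be the support of $\lambda$. We
shall find $Z\in{\cal Z}_m$ containing $\xi(\lambda)$ such that $(\ov\alpha,Z)$ is
admissible.

Let $D$ be the $(m-1)$-dimensional space of all $\eta\in\R^A$ that vanish outside
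the support of $\lambda$ and satisfy $\sum_\alpha\eta_\alpha=0$. Put $T=\R$ if
$0<t<1$, and $T=\{0\}$ otherwise. Consider the set
$$
J=\{i:\ \xi_i(\lambda)=1/q_i+t\delta_i\}
$$
and the linear functionals $f_i(\eta,\tau)=\xi_i(\eta)-\tau\delta_i$, $i\in J$, on
$D\times T$.

Suppose that all these functionals vanish at some $(\eta,\tau)\ne0$. For small
$|\varepsilon|$, the point $(\lambda+\varepsilon\eta,t+\varepsilon\tau)$ stays in
$\Lambda\times[0,1]$. The expression under $(\cdot)_+$ in \eqref{f_def} remains
zero for $i\in J$ and keeps its sign for $i\notin J$. So $F$ is affine in
$\varepsilon$ near $0$. Having a minimum at $0$, it is constant there, which
contradicts the choice of $(\lambda,t)$.

Consequently, for some $I\subset J$ the functionals $\{f_i\}_{i\in I}$ form a
basis of the space dual to $D\times T$. In particular, $\#I=m-1+\dim T$ and
$m\le d+1$. We choose $Z$ from Definition \ref{z_def} as follows.
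\begin{itemize}
\item If $t=0$ or $t=1$, then $\#I=m-1$. Take the set of type 1 or 2,
respectively, with the index set $I$.
\item If $0<t<1$, then $\#I=m$. The set $I'=\{i\in I:\ q_i>2\}$ is nonempty, since
otherwise all $f_i$, $i\in I$, would vanish at $(\eta,\tau)=(0,1)$. If
$\#I'\ge2$, take the set of type 3 with the index set $I$. If $\#I'=1$, take the
set of type 2 with the index set $I\setminus I'$.
\end{itemize}
In every case $Z\in{\cal Z}_m$, and $\xi(\lambda)\in Z$ because $I\subset J$.
Moreover, in every case the direction space of $\aff Z$ is
$$
V=\{v\in\R^d:\ \text{there is }\tau\in T\text{ with }v_i=\tau\delta_i
\text{ for all }i\in I\}.
$$
If $\eta\in D$ and $\xi(\eta)\in V$, then for some $\tau\in T$ we have
$f_i(\eta,\tau)=0$ for all $i\in I$, whence $\eta=0$. Thus $\dim\xi(D)=m-1$ and
$\xi(D)\cap V=\{0\}$. Since $\dim V=d-m+1$, we get $\xi(D)\oplus V=\R^d$. But
$\xi(D)$ is the direction space of $\aff\{1/\ov p_{\alpha_j}\}_{j=1}^m$.

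So $(\ov\alpha,Z)$ is admissible, with $\lambda_j(\ov\alpha,Z)=\lambda_{\alpha_j}$
and $1/\ov\theta(\ov\alpha,Z)=\xi(\lambda)$. By Lemma \ref{phi_lem},
$$
F(\lambda,t)\ge\sum_{j=1}^m\lambda_{\alpha_j}\log\nu_{\alpha_j}
+\log\Phi(\ov\theta(\ov\alpha,Z),\ov q,\ov k,n)\ge\log\Psi.\qedhere
$$
\end{proof}

\begin{Lem}\label{dual_lem}
There is $\ov s\in\prod_{i=1}^d[1,k_i]$ such that
\begin{equation}\label{key}
\Psi\,\ov s^{\,1/\ov p_\alpha}\le\nu_\alpha\,h(\ov s)\quad\text{for all }\alpha\in A.
\end{equation}
\end{Lem}

\begin{proof}
For $(\lambda,t)\in\Lambda\times[0,1]$ and $y\in Y=\prod_{i=1}^d[0,\log k_i]$, put
$$
H(\lambda,t;\,y)=\sum_{\alpha\in A}\lambda_\alpha\log\nu_\alpha+t\log\gamma
+\langle1/\ov q+t\delta-\xi(\lambda),\,y\rangle .
$$
This function is affine in the pair $(\lambda,t)$ and affine in $y$, and
$\max_{y\in Y}H(\lambda,t;\,y)=F(\lambda,t)$ by \eqref{f_def}. By Theorem
\ref{minimax} and Lemma \ref{vertex_lem}, there is $y\in Y$ such that
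$H(\lambda,t;\,y)\ge\log\Psi$ for all $(\lambda,t)$. Put $s_i=e^{y_i}$. Taking
$\lambda$ concentrated at $\alpha$, and $t=0$ or $t=1$, we obtain
$$
\nu_\alpha\,\ov s^{\,1/\ov q-1/\ov p_\alpha}\ge\Psi,\qquad
\nu_\alpha\,\gamma\,\ov s^{\,1/2-1/\ov p_\alpha}\ge\Psi .
$$
These two inequalities together are \eqref{key}.
\end{proof}

By \eqref{key}, the set $\frac{\Psi}{h(\ov s)}W(\ov s)$ is contained in each ball
$\nu_\alpha B^{\ov k}_{\ov p_\alpha}$, and hence in $M$. Lemma \ref{box_lem} now
gives
\begin{equation}\label{low}
d_n(M,l^{\ov k}_{\ov q})\ge\frac{\Psi}{h(\ov s)}\,d_n(W(\ov s),l^{\ov k}_{\ov q})
\ge2^{-2-d/2}\,\Psi .
\end{equation}

\section{The lower estimate for an arbitrary set $A$}

We may assume that $\Psi>0$. For $\alpha\in A$, let $S_\alpha$ be the set of all
$\ov s\in\prod_i[1,k_i]$ satisfying the inequality in \eqref{key} for this
$\alpha$. The sets $S_\alpha$ are compact.

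Let $A'\subset A$ be finite and nonempty, and let $\Psi'$ be the quantity
\eqref{psi_def} for $A'$. A pair admissible for $A'$ is also admissible for $A$,
so $\Psi'\ge\Psi$. Lemma \ref{dual_lem}, applied to $A'$, therefore shows that
$\cap_{\alpha\in A'}S_\alpha\ne\varnothing$. By compactness,
$\cap_{\alpha\in A}S_\alpha\ne\varnothing$; that is, \eqref{key} holds for some
$\ov s$. The deduction of \eqref{low} from \eqref{key} did not use the finiteness
of $A$. Theorem \ref{main} is proved.

\begin{Rem}
The subspace $L$ chosen in the proof of the upper estimate depends only on
$\ov q$, $\ov k$ and $n$. Thus one subspace is optimal in order for all sets of
the form \eqref{m_def}.
\end{Rem}

\end{document}
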